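\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf SHARP LIPSCHITZ STABILITY OF THE KADOMTSEV--PETVIASHVILI II
EQUATION ON SOLITON AND NON DECAYING BACKGROUNDS}

\vskip 15pt
{\bf ABSTRACT}
\end{center}

We construct global KPII solutions with initial data $u_s+v$. Here $u_s$ is any
regular multi line soliton, and $v$ is a bounded smooth function of any size which
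need not decay on a half plane. For any two such solutions, the logarithms of the
eigenfunctions at real spectral parameters differ, at all times, by at most
$\frac12\|\partial_{x_1}(\tilde v-v)\|_{L^1}$. The constant $\frac12$ is optimal and
does not depend on the background. As an application, we obtain an $L^\infty$
stability estimate for multi line solitons without total positivity or smallness.

\tableofcontents

\section{Introduction}

The Kadomtsev--Petviashvili II (KPII) equation
\begin{equation}\label{KP}
(-4u_{x_3}+u_{x_1x_1x_1}+6uu_{x_1})_{x_1}+3u_{x_2x_2}=0
\end{equation}
describes long shallow water waves with slow transverse variation. With
$\partial_k=\partial_{x_k}$ and $\partial_1w=\partial_2u$, it is the compatibility
condition of the Lax pair
\begin{equation}\label{Lax}
\partial_2\Phi=(\partial_1^2+u)\Phi,\qquad
\partial_3\Phi=\big(\partial_1^3+\tfrac32u\partial_1+\tfrac34(\partial_1u+w)\big)\Phi .
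\end{equation}

The inverse scattering theory for decaying data is developed in \cite{ABF,Wi,Gr}, and
Chen \cite{Ch} has proved scattering for large localized data. Soliton backgrounds were
studied by Villarroel and Ablowitz \cite{VA} and by Boiti, Pempinelli and Pogrebkov
\cite{BPP}, and Wu \cite{Wu1,Wu2} gave a rigorous theory. Wu assumes that $u_s$ is a
totally positive soliton and that
\[
\epsilon=\sum_{|l|\le d+8}\|(1+|x_1|+|x_2|)\partial^lv\|_{L^1\cap L^\infty}\ll1 .
\]
Under these assumptions there is a solution with data $u_s+v$ whose normalized
eigenfunction and potential, with some derivatives, stay within $C\epsilon$ of those of
$u_s$. The constant and the smallness threshold depend on the soliton. Modulational
stability of one line soliton is proved in \cite{Mi1}, see also \cite{Po}, and spectral
stability of Y-solitons in \cite{Mi2}.

Our goal is to show that the stability of the eigenfunctions does not depend on the
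background being a soliton. Theorem \ref{T1} states that any two solutions in a large
class satisfy
\begin{equation}\label{main}
\sup_{x}\Big|\log\frac{\tilde\Phi(x,\lambda)}{\Phi(x,\lambda)}\Big|
\le\frac12\,\|\partial_1(\tilde u_0-u_0)\|_{L^1(\RR^2)}
\end{equation}
for the admissible real $\lambda$. Neither the data nor their difference is assumed
small. The data may be a totally nonnegative soliton plus an arbitrary bounded smooth
function on a half plane or a cone, so ridges of any compactly supported profile and
step-like data are included. The norm in \eqref{main} is invariant under the scaling of
\eqref{KP}, and the constant is optimal. We know of no earlier estimate of this kind.

In Theorem \ref{T2} we return to the setting of \cite{Wu1,Wu2} and deduce a bound on
$\|u-u_s\|_{L^\infty}$. It holds for every totally nonnegative soliton and for
perturbations of any size, and it uses four derivatives and a weight in $x_2$ only.

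We do not recover the estimates of \cite{Wu1,Wu2} for complex $\lambda$ or for
derivatives of $u-u_s$. On general backgrounds we estimate the eigenfunctions, not
$\|\tilde u-u\|_{L^\infty}$. We also do not prove uniqueness in a PDE class: the
solutions meant are those constructed below.

On the zero background, Quastel and Rodriguez \cite{QRo} have represented KPII solutions
by exponential functionals of the Airy line ensemble and by Fredholm determinants; see
also \cite{QRe,BCR}. Our formula \eqref{det} is a version of that determinant on a
soliton background. We derive it as a limit of Wronskians, because \eqref{main} is
proved for the Wronskians. The mechanism is the monotonicity of non-intersecting paths
\cite{KM,CH}. A discrete analogue is the boundedness of the exponents in Speyer's
solution of the octahedron recurrence \cite{Sp}. The proof of Theorem \ref{T2} uses
squared eigenfunction symmetries \cite{Oe}.

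Section \ref{S2} collects formulas for solitons. Section \ref{S3} constructs the
solutions and proves \eqref{main}. Section \ref{S4} proves the estimate for the
potential.

\section{Multi line solitons}\label{S2}

Fix $\kappa_1<\dots<\kappa_M$ and a real $N\times M$ matrix $A=(a_{ij})$ of rank $N$
whose maximal minors $\Delta_J$ are nonnegative. The vacuum is the case $N=0$. Put
$\Sigma=[\kappa_1,\kappa_M]$ and
$e_x(\lambda)=\exp(\lambda x_1+\lambda^2x_2+\lambda^3x_3)$. For functions $g,r$ of the
spectral variable let
\[
\tau_s[g]=\sum_J\Delta_J\prod_{j<l\in J}(\kappa_l-\kappa_j)\prod_{j\in J}g(\kappa_j),
\qquad \langle r\rangle_g=\frac{\tau_s[gr]}{\tau_s[g]} .
\]
If $g$ has a fixed sign on $\Sigma$, then $\langle r\rangle_g$ is a convex combination
of the products $\prod_{j\in J}r(\kappa_j)$. This is the only way in which the signs of
the minors are used.

The soliton is $u_s=2\partial_1^2\log\tau_s[e_x]$. Set
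$\varphi_g(\lambda)=g(\lambda)\langle\lambda-\cdot\rangle_g$ and
\begin{gather*}
\varphi(x,\lambda)=\varphi_{e_x}(\lambda),\qquad
\psi(x,\mu)=\frac1{e_x(\mu)}\Big\langle\frac1{\mu-\cdot}\Big\rangle_{e_x},\\
\Omega(x,\lambda,\mu)=\frac{e_x(\lambda)}{e_x(\mu)(\lambda-\mu)}
\Big\langle\frac{\lambda-\cdot}{\mu-\cdot}\Big\rangle_{e_x}.
\end{gather*}
Up to normalization, $\varphi$ and $\psi$ are the Sato eigenfunction and its adjoint
\cite{Ko,Wu2}. They solve the Lax pair of $u_s$ and the adjoint pair. For real
$\lambda\notin\Sigma$, the functions $|\varphi|/e_x$ and $|\psi|e_x$ are bounded above
and below and have bounded derivatives. Crum's identity \cite{MS} gives
\begin{equation}\label{crum}
\Wr\big(\varphi(\lambda_1),\dots,\varphi(\lambda_n)\big)
=\prod_{i<j}(\lambda_j-\lambda_i)\prod_ie_x(\lambda_i)\,
\Big\langle\prod_i(\lambda_i-\cdot)\Big\rangle_{e_x}.
\end{equation}
All Wronskians are taken in the first variable.

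\begin{lemma}\label{L:fay}
For real $c\notin\Sigma$ and $g_\varepsilon=e_x\,e^{\varepsilon/(\cdot-c)}$,
\[
\partial_1\Omega(\lambda,c)=\varphi(\lambda)\psi(c),\qquad
\partial_\varepsilon\varphi_{g_\varepsilon}(\lambda)\big|_{\varepsilon=0}
=\varphi(c)\,\Omega(\lambda,c).
\]
\end{lemma}

\begin{proof}
The product $\tau_s[g]\varphi_g(\lambda)$ is the determinant with rows
$(\sum_ja_{ij}g(\kappa_j)\kappa_j^k)_{k=0}^N$ and $(g(\lambda)\lambda^k)_{k=0}^N$. So
$F=\varphi_g$ satisfies $\sum_ja_{ij}F(\kappa_j)=0$ for all $i$. The same is true of
$\Omega(\cdot,c)=-\psi(c)\varphi_{e_x/(c-\cdot)}$. In each identity, the difference of
the two sides therefore satisfies these $N$ conditions. It has no pole at $\lambda=c$,
and it is $e_x(\lambda)$ times a polynomial of degree less than $N$. Since
$\tau_s[e_x]\ne0$, it vanishes.
\end{proof}

Points of the initial plane $x_3=0$ are written $y,z$. Let $\Gamma_+$ be the upward
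contour formed by two rays with angles $\pm\pi/3$ and a real vertex to the right of
$\Sigma$. The forward fundamental solution of $\partial_2-\partial_1^2-u_s(\cdot,0)$ is
\begin{equation}\label{green}
U_s(y,z)=\frac1{2\pi i}\int_{\Gamma_+}\varphi(y,\mu)\psi(z,\mu)\,d\mu,\qquad y_2>z_2 .
\end{equation}
This is the Green function of \cite{BPP,Wu2} at a real parameter. Its derivation uses
only that the residues of the integrand sum to zero, which is true for every $A$.

\section{Lipschitz stability on general backgrounds}\label{S3}

\subsection{Statement of results}

Let $\mathcal V_R$ be the set of bounded real $C^\infty$ functions on $\RR^2$ supported
in $\{y_1\ge-R(1+|y_2|)\}$. For $v\in\mathcal V_R$ put $u_0=u_s(\cdot,0)+v$. Let $U$ be
the forward fundamental solution of $\cL=\partial_2-\partial_1^2-u_0$.

If $v$ has compact support, every real $\lambda\notin\Sigma$ is called
\emph{admissible}. In general we call $\lambda$ admissible if $\lambda<-\rho$, where
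$\rho=\rho(u_s,R,\sup|v|)$ is fixed in Lemma \ref{L:weights}. The initial eigenfunction
is
\[
\Phi_0(y,\lambda)=\varphi(y,\lambda)+\iint U(y,z)v(z)\varphi(z,\lambda)\,dz .
\]
It solves $\cL\Phi_0=0$. By the Feynman--Kac formula it has the sign of $\varphi$, so it
determines $u_0$.

Let $g=Pe_x$, where $x_3>0$ and $P$ is a real polynomial with admissible zeros. Place
$\Gamma_+$ to the right of these zeros. Let $\Gamma_-$ be the upward contour formed by
two rays with angles $\pm2\pi/3$ and a real vertex to the left of $\Sigma$, together
with small positively oriented circles around the zeros lying to its right. Define
\begin{align}
K_g(y,z)&=\frac1{(2\pi i)^2}\int_{\Gamma_-}\!\int_{\Gamma_+}\varphi(y,\zeta)
\frac{g(\mu)}{g(\zeta)}\Big\langle\frac{\mu-\cdot}{\zeta-\cdot}\Big\rangle_g
\frac{\psi(z,\mu)}{\mu-\zeta}\,d\mu\,d\zeta,\label{ker}\\
T(dz,dy)&=v(z)\big[\delta(z-y)+U(z,y)v(y)\big]dz\,dy,\nonumber\\
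\cT_v[g]&=\sum_{m\ge0}\frac1{m!}\int\det\big[K_g(y^i,z^j)\big]_{i,j\le m}
\prod_{i\le m}T(dz^i,dy^i),\label{det}
\end{align}
and $Q_v[g](\lambda)=\cT_v[(\cdot-\lambda)g]/\cT_v[g]$.

\begin{theorem}\label{T1}
Let $u_s$ be any soliton of Section \ref{S2}, let $v\in\mathcal V_R$, and let $\lambda$
be admissible.
\begin{itemize}
\item[(1)] The function $\cT_v[e_x]$ is smooth and positive for $x_3>0$. The functions
\[
u=u_s+2\partial_1^2\log\cT_v[e_x],\qquad
\Phi(x,\lambda)=\varphi(x,\lambda)\,Q_v[e_x](\lambda)
\]
solve \eqref{KP} and \eqref{Lax}. They attain the data $u_0$ in the sense that $\Phi$ is
continuous up to $x_3=0$, with boundary value $\Phi_0$.
\item[(2)] Let $\tilde v\in\mathcal V_R$ satisfy $\tilde v-v\to0$ as $y_1\to+\infty$ for
a.e.\ $y_2$, and let $\lambda$ be admissible for both. Then
\[
\sup_{x\in\RR^2\times[0,\infty)}
\Big|\log\frac{\tilde\Phi(x,\lambda)}{\Phi(x,\lambda)}\Big|
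\le\frac12\|\partial_1(\tilde v-v)\|_{L^1(\RR^2)} .
\]
\item[(3)] For every $u_s$ and every real $\lambda\notin\Sigma$, the constant $\frac12$
cannot be lowered.
\end{itemize}
\end{theorem}

\subsection{The strategy}

We approximate the flow by $n$ Darboux transformations, so that the eigenfunction
becomes a ratio of consecutive Wronskians. The derivative of its logarithm with respect
to $\partial_1v$ is the difference of the expected numbers of points, on a half line, of
two point processes. We show that this difference lies in $[0,1]$, whatever $n$ and the
potential are. We then let $n\to\infty$ and remove a cutoff from $v$.

\subsection{Highlight: two inequalities for Chebyshev systems}

Call a list $(\phi_1,\dots,\phi_m)$ of smooth real functions on $\RR$ \emph{regular} if
$\det[\phi_i(t_k)]/\prod_{k<l}(t_l-t_k)$, extended by continuity, has no zero on
$\RR^m$. Equivalently, no nontrivial combination has $m$ zeros, counted with
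multiplicity. A list is regular if $\Wr(\phi_1,\dots,\phi_k)$ has no zero for every
$k\le m$ \cite{KS}.

Suppose that $(\phi_1,\dots,\phi_m)$ and $(\phi^*_1,\dots,\phi^*_m)$ are regular for
$m=n,n+1$, and that all $\phi_i\phi_j^*$ are integrable. By Andr\'eief's identity,
\[
D_m=\det\Big[\int\phi_i\phi_j^*\Big]_{i,j\le m}
=\int_{t_1<\dots<t_m}\det[\phi_i(t_k)]\det[\phi^*_i(t_k)]\,d\mathbf t\ne0 .
\]
Let $\nu_m$ be the probability measure proportional to the last integrand. Let
$\Pi_m(t,s)$ be the kernel of the projection onto the span of $\phi_1,\dots,\phi_m$
along the annihilator of $\phi_1^*,\dots,\phi_m^*$. The density of points under $\nu_m$
is $\Pi_m(t,t)$. Moreover
\[
\Pi_{n+1}(t,s)-\Pi_n(t,s)=f(t)f^*(s).
\]
Here $f\in\phi_{n+1}+\operatorname{span}(\phi_j)_{j\le n}$ is orthogonal to
$\phi_1^*,\dots,\phi_n^*$, the function
$f^*\in\operatorname{span}(\phi^*_j)_{j\le n+1}$ is orthogonal to $\phi_1,\dots,\phi_n$,
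and $\int ff^*=1$.

\begin{lemma}\label{L:cheb}
\begin{itemize}
\item[(1)] For every $t$, $\;0\le\int_t^\infty ff^*\le1$.
\item[(2)] Suppose that $(F,\phi_1,\dots,\phi_k)$ is regular for $0\le k\le n+1$, that
$\phi_j/F\to0$ at $+\infty$, and that the $F\phi_j^*$ are integrable near $-\infty$.
Then
\[
\Big|f(t)\int_{-\infty}^tFf^*\Big|\le|F(t)| .
\]
The same holds with the two lists exchanged, and with the line reflected.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $p$ and $p^+$ be the determinants $\det[\phi_i(t_k)]$ of orders $n$ and $n+1$,
with the points in increasing order. Define $q,q^+$ in the same way from the $\phi^*_i$.
After changes of sign, all four are positive. For $a<b<c<d$ and a set $S$ of further
points, the three term Pl\"ucker relations read
\begin{align*}
p(Sac)p(Sbd)&=p(Sab)p(Scd)+p(Sad)p(Sbc),\\
p(Sb)p^+(Sac)&=p(Sa)p^+(Sbc)+p(Sc)p^+(Sab).
\end{align*}
The first gives $\partial_{t_k}\partial_{t_l}\log p\ge0$ for $k\ne l$, and likewise for
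$q$. The chamber $t_1<\dots<t_n$ is a convex sublattice, so the density of $\nu_n$ is
log-supermodular. By the FKG inequality \cite{KR}, increasing functions are positively
correlated under $\nu_n$.

The second relation shows that $p^+(s,\mathbf t)/p(\mathbf t)$ increases in each $t_k$
when $s<t_1$, and decreases in each $t_k$ when $s>t_n$. Under $\nu_{n+1}$, the law of
the $n$ largest points has density
\[
\mathrm{const}\cdot\int_{-\infty}^{t_1}
\frac{p^+(s,\mathbf t)\,q^+(s,\mathbf t)}{p(\mathbf t)\,q(\mathbf t)}\,ds
\]
with respect to $\nu_n$, and this density is increasing. So the expected number of
points in $(t,\infty)$ is at least as large under $\nu_{n+1}$ as under $\nu_n$.
Similarly, the law of the $n$ smallest points has a decreasing density, and the
remaining point adds at most $1$. The difference of the two expectations is
$\int_t^\infty ff^*$.

(2) This is a Chebyshev--Markov--Stieltjes argument \cite{KS}. Let $m\in\{n,n+1\}$. By
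Cramer's rule and Andr\'eief's identity, $\int_{-\infty}^t\Pi_m(t,s)F(s)ds$ is the
$\nu_m$-expectation of $I(t)$. Here $I$ is the combination of $\phi_1,\dots,\phi_m$ that
interpolates $F1_{(-\infty,t)}$ at $t_1,\dots,t_m$.

Suppose that $k$ of these points lie to the left of $t$. If $k=0$, then $I=0$.
Otherwise $I/F$ equals $1$ at $t_1,\dots,t_k$, and equals $0$ at $t_{k+1},\dots,t_m$ and
at $t_{m+1}=+\infty$. By Rolle's theorem, $(I/F)'$ has $m-1$ zeros outside
$(t_k,t_{k+1})$. It has no others, because the list $((\phi_j/F)')_{j\le m}$ is regular:
its Wronskians are $F^{-j-1}\Wr(F,\phi_1,\dots,\phi_j)$. Hence $0\le I(t)/F(t)\le1$.
Subtract the results for $m=n+1$ and $m=n$.
\end{proof}

\subsection{Darboux iteration}\label{SS:darboux}

In this subsection $v\in C_c^\infty$ is supported in $|y_2|<H$. Fix $x$ with $x_2>H$ and
$x_3=0$, and fix distinct real $\lambda_j\notin\Sigma$. For $y_2<x_2$ and real
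$c\notin\Sigma$ put
\begin{gather*}
\phi_j(y)=\Phi_0(y,\lambda_j),\qquad \phi_j^*(y)=\partial_{x_1}^{j-1}U(x,y),\\
\Psi_c^\pm(y)=\int_{\pm(t-x_1)>0}\psi((t,x_2),c)\,U((t,x_2),y)\,dt .
\end{gather*}
The $\phi_j$ are comparable to $e^{\lambda_jy_1}$, and the $\phi_j^*$ have Gaussian
decay in $y_1$. The pairings $\int\phi_i\phi_j^*\,dy_1$ do not depend on $y_2$, and
$D_m$ is the Wronskian $W_m=\Wr(\phi_1,\dots,\phi_m)(x)$.

\begin{lemma}\label{L:wr}
On each line $y_2=\mathrm{const}<x_2$, the lists $(\phi_j)_{j\le m}$,
$(\phi^*_j)_{j\le m}$ and $(\phi_1^*,\dots,\phi_m^*,\Psi_c^\pm)$ are regular for all
$m$. For two perturbations $v,\tilde v$ as above,
\begin{equation}\label{wrlip}
\Big|\log\Big(\frac{\tilde D_{n+1}}{\tilde D_n}\Big/\frac{D_{n+1}}{D_n}\Big)\Big|
\le\frac12\|\partial_1(\tilde v-v)\|_{L^1}.
\end{equation}
This also holds with $\phi^*_{n+1}$ replaced by $\Psi_c^+$, provided
$c>\max_j\lambda_j$. Finally, $\log|W_n|$ is a convex function of $v$.
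\end{lemma}

\begin{proof}
Let $\mathbf s,\mathbf t$ be increasing $m$-tuples and let $a<b$. The Karlin--McGregor
\cite{KM} and Feynman--Kac formulas give
\begin{equation}\label{km}
\det\big[U((t_k,b),(s_l,a))\big]
=\int\exp\Big(\sum_k\int_a^bu_0(\gamma_k(r),r)\,dr\Big)d\mathbb W(\gamma).
\end{equation}
Here $\mathbb W$ is Wiener measure on non-intersecting paths from $\mathbf s$ to
$\mathbf t$. Its mass is the same determinant for the heat kernel. That Gaussian
determinant, divided by the Vandermonde determinants of $\mathbf s$ and $\mathbf t$,
extends to a positive continuous function \cite{KS}. Since $u_0$ is bounded, so does
\eqref{km}.

Let all of the $t_k$, or all but one, merge at $x_1$, and integrate the remaining one
against $\psi(c)$. This proves the regularity of the lists containing the $\phi^*_j$.
For $y_2\le-H$ we have $\phi_j=\varphi(\lambda_j)$, a regular list by \eqref{crum}. For
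larger $y_2$, use Andr\'eief's identity and \eqref{km}. The same formulas exhibit
$|W_n|$ as a limit of positive mixtures of exponentials of linear functionals of $v$.
This gives the convexity.

Put $\dot v=\tilde v-v$ and move along $v+s\dot v$. Duhamel's formula gives
\[
\partial_s\int\phi_i\phi_j^*\,dy_1=\iint\dot v\,\phi_i\phi_j^*\,dy,
\qquad\text{so}\qquad
\partial_s\log|D_m|=\iint\dot v\,\Pi_m(y_1,y_1)\,dy .
\]
Let $\pi(y)=\int_{y_1}^\infty ff^*$. Since $\int\partial_1\dot v\,dy_1=0$,
\[
\partial_s\log\Big|\frac{D_{n+1}}{D_n}\Big|=\iint\dot v\,ff^*\,dy
=\iint\partial_1\dot v\,\big(\pi-\tfrac12\big)\,dy .
\]
By Lemma \ref{L:cheb}(1), $|\pi-\frac12|\le\frac12$. This proves \eqref{wrlip}.
\end{proof}

For $g=Pe_x$ with $x_2>H$ and $x_3\ge0$, define $K_g^\circ$, $\cT_v^\circ$ and
$Q_v^\circ$ as in \eqref{ker} and \eqref{det}, but with $\Gamma_-$ replaced by closed
curves around the zeros of $P$.

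\begin{proposition}\label{P:disc}
Let $x_2>H$ and $x_3=0$. Let the zeros of $P$ and the numbers $\lambda\ne\lambda'$ be
real and outside $\Sigma$. Omitting the superscript $\circ$, we have:
\begin{itemize}
\item[(a)] $\cT_v[g]\ge\exp\iint v(y)K_g(y,y)\,dy>0$;
\item[(b)] $|\log Q_{\tilde v}[g](\lambda)-\log Q_v[g](\lambda)|
\le\frac12\|\partial_1(\tilde v-v)\|_{L^1}$;
\item[(c)] with $\tau=\tau_s[g]\cT_v[g]$, the functions $u=2\partial_1^2\log|\tau|$,
$w=2\partial_1\partial_2\log|\tau|$ and
$\Phi(\lambda)=\varphi_g(\lambda)Q_v[g](\lambda)$ satisfy \eqref{KP} and \eqref{Lax};
\item[(d)] $\displaystyle\partial_1\log\Big|\frac{\Phi(\lambda')}{\Phi(\lambda)}\Big|
=\frac{Q_v[(\cdot-\lambda')g](\lambda)}{Q_v[g](\lambda)}\;
\partial_1\log\Big|\frac{\varphi_g(\lambda')}{\varphi_g(\lambda)}\Big|$.
\end{itemize}
\end{proposition}

\begin{proof}
All terms are continuous in the zeros of $P$. So we may take
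$P=\prod_{j\le n}(\cdot-\lambda_j)$ and $\lambda=\lambda_{n+1}$, with all these points
distinct from each other and from $\lambda'$. Let
$S(\mu,\lambda)=\int\psi(z,\mu)\,T(dz,dy)\,\varphi(y,\lambda)$. By Duhamel's formula and
\eqref{green}, the function
\begin{equation}\label{ext}
\varphi(x,\lambda_j)+\frac1{2\pi i}\int_{\Gamma_+}\varphi(x,\mu)S(\mu,\lambda_j)\,d\mu,
\qquad x_2>H,\ x_3\ge0,
\end{equation}
equals $\phi_j$ at $x_3=0$. It is smooth and solves the Lax pair of $u_s$. We use it to
extend $\phi_j$ and $W_n$ to $x_3\ge0$.

Expand the $(n-1)$-jet of $\varphi(\mu)$ at $x$ in the jets of
$\varphi(\lambda_1),\dots,\varphi(\lambda_n)$. By Cramer's rule and \eqref{crum}, the
coefficients are
\[
\ell_i(\mu)=\operatorname*{res}_{\zeta=\lambda_i}\
\frac{g(\mu)}{g(\zeta)(\mu-\zeta)}\Big\langle\frac{\mu-\cdot}{\zeta-\cdot}\Big\rangle_g .
\]
Therefore
\[
\frac{W_n}{W_n|_{v=0}}
=\det\Big[\delta_{ij}+\frac1{2\pi i}\int_{\Gamma_+}\ell_i(\mu)S(\mu,\lambda_j)\,d\mu\Big]
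=\cT^\circ_v[g],
\]
because $K_g^\circ$ has rank $n$ and \eqref{det} is its Fredholm expansion. With
\eqref{crum} we obtain
\begin{equation}\label{ratio}
W_{n+1}/W_n=\varphi_g(\lambda)\,Q_v^\circ[g](\lambda).
\end{equation}

The function $s\mapsto\log\cT^\circ_{sv}[g]$ is convex, so it lies above its tangent at
$s=0$. This is (a). Part (b) is \eqref{wrlip}. The Darboux--Crum theorem \cite{MS} says
that $\tau_s[e_x]W_n$ is again a tau function and that $W_{n+1}/W_n$ solves its Lax
pair. This is (c). Part (d) is Crum's identity for the Wronskian of two such ratios.
\end{proof}

\begin{lemma}\label{L:limit}
Let $x_3>0$, $\alpha=(n/3x_3)^{1/3}$, $x^n=(x_1-n/\alpha,\,x_2+n/2\alpha^2,\,0)$ and
$g_n=(1+\cdot/\alpha)^ne_{x^n}$. For every multi-index $l$, as $n\to\infty$,
\[
\partial_{x'}^l\cT_v^\circ[Pg_ne_{x'}]\big|_{x'=0}\longrightarrow
\partial_x^l\cT_v[Pe_x].
\]
The same holds for $K_g^\circ$, uniformly on compact sets.
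\end{lemma}

\begin{proof}
Note that $x_2^n\to+\infty$, and that $g_n(\zeta)=\exp(x_1\zeta+x_2\zeta^2+G_n(\zeta))$
with
\[
G_n(\zeta)=3x_3\int_0^\zeta\frac{s^2\,ds}{1+s/\alpha}\longrightarrow x_3\zeta^3 .
\]
On the rays $re^{\pm i\pi/3}$ we have
$\partial_r\re G_n\le-\frac32x_3r^2/(1+r/\alpha)$. On the segments $re^{\pm2\pi i/3}$,
$r\le\alpha$, we have $\partial_r\re G_n\ge\frac32x_3r^2$. On the arc
$\zeta=\alpha(e^{i\beta}-1)$, $\pi/3\le\beta\le5\pi/3$, which joins the ends of these
segments,
\[
\re G_n=n(1-\cos\beta)^2\ge\tfrac34x_3\alpha^3 .
\]

Translate the rays to the right, and the closed curve to the left, by a constant. This
changes $\re G_n$ by $O((1+|\zeta|^2)/(1+|\zeta|/\alpha))$. Take the rays for
$\Gamma_+$. Take the closed curve, with circles around the remaining zeros, for
$\Gamma_-$. Then, for large $n$,
\[
\re G_n(\mu)\le C-c|\mu|^2\min(|\mu|,\alpha),\qquad
\re G_n(\zeta)\ge c|\zeta|^3-C .
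\]
For $y,z$ in a compact set, the other factors in \eqref{ker} and their derivatives are
$O(e^{C|\zeta|^2+C|\mu|^2})$. So the kernels converge by dominated convergence. The
series converge by Hadamard's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{lemma}\label{L:weights}
There is $\rho=\rho(u_s,R,\sup|v|)$ with the following property. If the zeros of $P$ lie
in $(-\infty,-\rho)$, then for $y,z\in\operatorname{supp}v$,
\[
|\partial_x^lK_g(y,z)|\le C_l\,\omega(y)\omega^*(z),\qquad
\int\omega^*(z)\omega(y)\,|T|(dz,dy)<\infty,
\]
locally uniformly in $x$ with $x_3>0$. Here $\omega,\omega^*$ are fixed weights. If $v$
vanishes on $\{|y_2-x_2|\le\delta,\ y_1\le x_1+4\rho\}$ for some $\delta\in(0,1)$, then
$K_g$ extends continuously to $x_3=0$ with the same bound for $l=0$.
\end{lemma}

\begin{proof}
Put $\xi=y_1-x_1$ and $\eta=y_2-x_2$. Up to polynomial factors, the integrand in
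\eqref{ker} is bounded by $|E|$, where $E=e^{\zeta\xi+\zeta^2\eta-\zeta^3x_3}$, times
the same expression in $(-\mu,z)$ with the sign of $\eta$ reversed. We may deform each
contour according to its own point. On the support, $\xi\ge-R|y_2|-C$. Let
$\rho_0=1+\max|\kappa_j|\le\rho$ and $C_0=\rho_0^2+R\rho_0$.
\begin{itemize}
\item If $\eta\ge\delta$, use the line $\re\zeta=-\rho_0$. The integral is at most
$Ce^{-y_1+C_0|y_2|}$.
\item If $\eta\le-\delta$, use the rays from $-\rho$ with angles $\pm4\pi/5$. There
$\re\zeta^2\ge c|\zeta|^2$ and $-\re\zeta^3\le C-c|\zeta|^3$, and
\[
\log|E|\le-\xi+|\zeta|(R|y_2|+C)-c|\zeta|^2|\eta|+C .
\]
Given $\Lambda$, the integral is at most $Ce^{-y_1-\Lambda|y_2|}$ once
$\rho\ge\rho(R,\Lambda)$.
\item If $|\eta|<\delta$, the same rays give $Ce^{-y_1}$ for $x_3>0$. If also
$\xi\ge4\rho$, the rays from $-\rho$ with angles $\pm3\pi/4$ give this bound uniformly
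as $x_3\downarrow0$.
\end{itemize}
The first two bounds are uniform as $x_3\downarrow0$ too. Writing
$t^\pm=\max(\pm t,0)$, we may therefore take
\[
\omega(y)=e^{-y_1+C_0y_2^+-\Lambda y_2^-},\qquad \omega^*(z)=\omega(z_1,-z_2).
\]

The measure $T$ is supported in $y_2\le z_2$. There
$b:=\max(|y_2|,|z_2|)=\max(y_2^-,z_2^+)$. Also $U(z,y)$ is at most
$e^{\sup|u_0|(z_2-y_2)}$ times the heat kernel. Integration in $y_1$ and $z_1$ leaves at
most $C\exp((2R+2C_0+2\sup|u_0|-\Lambda)b)$. This is integrable for large $\Lambda$.
\end{proof}

We also take $\rho^2-R\rho>\sup|u_0|$, so that the integral defining $\Phi_0$ converges.
For compactly supported $v$, the lemma holds for all admissible zeros: enlarge $\rho_0$
and $\rho$, and keep the circles.

\medskip
\noindent{\it The equations and the estimate.}
For $v\in C_c^\infty$, Lemma \ref{L:limit} shows that (a)--(d) of Proposition
\ref{P:disc} hold for $\cT_v[Pe_x]$ whenever $x_3>0$. The lower bound (a) keeps the
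limit positive.

For $v\in\mathcal V_R$ put $v_k=\chi(y_1/k)\chi(y_2/k)v$, where $\chi\in C_c^\infty$,
$0\le\chi\le1$, and $\chi=1$ on $[-1,1]$. By the Feynman--Kac formula and dominated
convergence, the measures $T$ of the $v_k$ converge in total variation with the weight
$\omega^*\omega$. By Lemma \ref{L:weights} and Hadamard's inequality,
$\cT_{v_k}[g]\to\cT_v[g]$ with all derivatives. So (a), (c) and (d) persist. In the
situation of (2), with a finite right side,
\[
\|\partial_1(\tilde v_k-v_k)\|_{L^1}\le\|\partial_1(\tilde v-v)\|_{L^1}
+C\iint_{|y_1|\ge k}|\partial_1(\tilde v-v)|\,dy .
\]
So (b) persists as well. This proves the equations in (1), and proves (2) for $x_3>0$.

\medskip
\noindent{\it The initial value.}
Fix $(x_1,x_2)$. Suppose first that $v$ vanishes near the box in Lemma \ref{L:weights}.
Then $\cT_v[g]$ is continuous at $(x_1,x_2,0)$, and we compute its value there.

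If $z_2>x_2$, closing $\Gamma_+$ to the right gives $K_g(y,z)=0$. So in \eqref{det} we
may assume $y_2^i\le z_2^i<x_2$ for all $i$. For such points we close $\Gamma_-$ to the
left, and only the residues at the zeros of $P$ remain. Hence $\cT_v[e_x]=1$. For
$P=\cdot-\lambda$, formula \eqref{green} shows that the residue is the rank one kernel
$\varphi(y,\lambda)U_s(x,z)/\varphi(x,\lambda)$. Consequently
\[
\Phi(x,\lambda)=\varphi(x,\lambda)+\iint U_s(x,z)v(z)\Phi_0(z,\lambda)\,dz
=\Phi_0(x,\lambda).
\]

A general $v$ can be made to vanish near the box by a smooth cutoff of width $O(\delta)$
in $y_2$. The part removed has compact support, and its $\partial_1$-derivative has
$L^1$ norm $O(\delta)$. So $\log|\Phi|$ changes by $O(\delta)$ uniformly for $x_3>0$, by
(2). Also $\log|\Phi_0|$ changes by $O(\delta)$, by the Feynman--Kac formula. Letting
$\delta\to0$ completes the proofs of (1) and (2).

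\medskip
\noindent{\it Optimality.}
Take $v=0$ and $\tilde v=\chi(y_1/k)\beta(y_2)$. Here $\chi$ is monotone on each half
line, and $0\le\beta\in C_c^\infty(-1,0)$. Then
$\|\partial_1\tilde v\|_{L^1}=2\int\beta$. As $k\to\infty$, the Feynman--Kac formula
gives $\tilde\Phi_0(0,\lambda)/\varphi(0,\lambda)\to\exp\int\beta$. This proves (3).
\qed

\section{$L^\infty$ stability of multi line solitons}\label{S4}

\subsection{Statement of results}

Put
\[
\cN=\sum_{|l|\le4}\|(1+|y_2|)\,\partial^lv\|_{L^1(\RR^2)} .
\]

\begin{theorem}\label{T2}
Let $u_s$ be any soliton of Section \ref{S2}. There is $C=C(u_s)$ with the following
property. For every real $v$ with $\cN<\infty$, equation \eqref{KP} has a distributional
solution on $x_3>0$ which is weak-$*$ continuous on $x_3\ge0$, has initial value
$u_s(\cdot,0)+v$, and satisfies
\[
\sup_{x_3\ge0}\|u-u_s\|_{L^\infty(\RR^2)}\le C\cN e^{C\cN}.
\]
For $v\in C_c^\infty$ it is the smooth solution of Theorem \ref{T1}. The eigenfunctions
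of any two of these solutions satisfy \eqref{main} for all real $\lambda\notin\Sigma$.
\end{theorem}

\subsection{Highlight: first derivatives of the eigenfunction}

The derivatives $\partial_ku_s$ are not integrable, so \eqref{main} cannot be applied to
translations. We correct each translation by squared eigenfunction symmetries, so that
it fixes the soliton. What remains is localized.

\begin{proposition}\label{P:grad}
In the setting of Section \ref{SS:darboux}, let $\lambda$ and the zeros of $P$ be at
most $\kappa_1-2$. Then for $k=1,2,3$,
\[
|\partial_k\log Q_v^\circ[g](\lambda)|\le C\cN e^{C\cN},
\]
where $C$ depends only on $u_s$.
\end{proposition}

\begin{proof}
As before, we may assume that the zeros $\lambda_1,\dots,\lambda_n$ and
$\lambda=\lambda_{n+1}$ are distinct. Primes denote $\partial_1$, and
$\cI F=\int_{y_1}^\infty F$. Let $f,f^*,\pi$ be as in the proof of Lemma \ref{L:wr}.
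Then $\cL f=0$ and $\cL^\dagger f^*=0$, where
$\cL^\dagger=\partial_2+\partial_1^2+u_0$. The function $f$ vanishes to order $n$ at
$x$. Also $f^*(y)=\ell(U(\cdot,y))$, where
\[
\ell(F)=\Wr(\phi_1,\dots,\phi_n,F)(x)/W_{n+1}.
\]
Replacing $\phi_{n+1}$ by $f$ makes the Wronskian matrix block triangular. Hence, if the
$\phi_j$ vary by $\dot\phi_j=\mathcal O\phi_j$ with $\mathcal O$ linear, then
\begin{equation}\label{var}
\big(\log|W_{n+1}/W_n|\big)^{\displaystyle\cdot}=\ell(\mathcal Of).
\end{equation}

\medskip
\noindent{\it Step 1: a symmetry of the soliton.}
Fix distinct $c_1,\dots,c_M\in(\kappa_1-1,\kappa_1)$. Since Cauchy determinants do not
vanish, we can choose $\gamma_i$ so that
\[
r(\zeta)=\zeta^k-\sum_i\frac{\gamma_i}{\zeta-c_i}
\]
vanishes at every $\kappa_j$. Write $\varphi_i=\varphi(c_i)$ and $\psi_i=\psi(c_i)$. Let
$B_1=\partial_1$, and let $B_2,B_3$ be the operators in \eqref{Lax} for $u_s$. Put
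\[
\cD^0=B_k+\sum_i\gamma_i\,\varphi_i\,\cI\,\psi_i .
\]
Multiplying $e_x$ by $e^{\varepsilon r}$ does not change $\langle\cdot\rangle_{e_x}$.
For $\zeta<\min c_i$ we have $\Omega(\zeta,c_i)=-\cI(\psi_i\varphi(\zeta))$. So Lemma
\ref{L:fay} gives
\begin{equation}\label{eig}
\cD^0\varphi(\zeta)=r(\zeta)\varphi(\zeta).
\end{equation}

If $\cL F=0$ and $bF$ decays as $y_1\to+\infty$, a direct computation gives
\begin{equation}\label{comm}
\cL\big(a\,\cI(bF)\big)=2(ab)'F+(\cL a)\,\cI(bF)+a\,\cI\big((\cL^\dagger b)F\big).
\end{equation}
For $v=0$ we have $[\cL,B_k]=\partial_ku_s$. Applying $\cL$ to \eqref{eig} in this case
yields
\begin{equation}\label{sym}
\partial_ku_s+2\sum_i\gamma_i(\varphi_i\psi_i)'=0 .
\end{equation}

\medskip
\noindent{\it Step 2: an identity.}
Let $\Phi_i=\Phi_0(\cdot,c_i)$ and $\Psi_i=\Psi_{c_i}^++\Psi_{c_i}^-$. Thus
$\Phi_i=\varphi_i$ for $y_2\le-H$, and $\Psi_i=\psi_i$ for $y_2\ge H$. The operator
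\[
\cD=B_k+\sum_i\gamma_i\big(\varphi_i\,\cI\,\Psi_i+\Phi_i\,\cI\,\psi_i
-\Phi_i\,\cI\,\Psi_i\big)
\]
therefore equals $\cD^0$ for $|y_2|\ge H$. Put
$\sigma_i=(\Phi_i-\varphi_i)(\Psi_i-\psi_i)$. We have $\cL\varphi_i=-v\varphi_i$,
$\cL^\dagger\psi_i=v\psi_i$ and $[\cL,B_k]=\partial_ku_s+[B_k,v]$. By \eqref{comm} and
\eqref{sym},
\[
\cL\cD f=[B_k,v]f+\sum_i\gamma_i\big\{-2\sigma_i'f-v\varphi_i\,\cI(\Psi_if)
+\Phi_i\,\cI(v\psi_if)\big\}.
\]

The function $J(y_2)=\int f^*\cD f\,dy_1$ has derivative $\int f^*\cL\cD f\,dy_1$. By
\eqref{eig}, $J=r(\lambda)$ for $y_2\le-H$. For $y_2\ge H$ we have $J=\ell(\cD^0f)$,
which we now compute. By \eqref{ext} and \eqref{var},
$\ell(B_kf)=\partial_k\log|W_{n+1}/W_n|$. Let
\[
\Theta_i=\cI(\psi_if)(x)=\int\Psi^+_{c_i}f\,dy_1 .
\]
The difference $\cI(\psi_if)-\Theta_i$ vanishes to order $n+1$ at $x$, so
\[
\ell\big(\varphi_i\,\cI(\psi_if)\big)=\Theta_i\,\ell(\varphi_i)
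=\Theta_i\Big(\ell(\Phi_i)-\iint v\varphi_if^*dy\Big).
\]
Integrating $\partial_2J$, and writing $\Xi_i=\Theta_i\,\ell(\Phi_i)$, we arrive at
\begin{align}
\partial_k\log\Big|\frac{W_{n+1}}{W_n}\Big|&+\sum_i\gamma_i\Xi_i-r(\lambda)
=\iint f^*[B_k,v]f\,dy-2\sum_i\gamma_i\iint\sigma_i'ff^*\,dy\nonumber\\
&+\sum_i\gamma_i\iint v\Big\{\varphi_if^*\big(\Theta_i-\cI(\Psi_if)\big)
+\psi_if\int_{-\infty}^{y_1}\Phi_if^*\Big\}dy .\label{id}
\end{align}

\medskip
\noindent{\it Step 3: the right side of \eqref{id}.}
From $\pi=\cI(ff^*)$ and the heat equations we get
\begin{gather*}
ff^*=-\pi',\qquad 2f'f^*=-\pi''-\partial_2\pi,\\
4\big(f'(f^*)'\big)'=\partial_2^2\pi-\pi''''-2u_0'\pi' .
\end{gather*}
The commutators are
\begin{gather*}
[B_1,v]=v',\qquad [B_2,v]=2v'\partial_1+v'',\\
[B_3,v]=3\partial_1v'\partial_1+v'''+\tfrac32u_sv' .
\end{gather*}
Note that $\iint f^*(v'f')'=\iint v\,(f'(f^*)')'$. Move all derivatives off $\pi$ and
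use $0\le\pi\le1$. Since $\|(vv')'\|_{L^1}\le C\cN^2$, the first integral in \eqref{id}
is at most $C(\cN+\cN^2)$ in absolute value.

Next put $\eta=\Phi_i/\varphi_i-1$ and $\eta^*=\Psi_i/\psi_i-1$. Then
\[
\partial_2\eta=\eta''+2(\varphi_i'/\varphi_i)\eta'+v(1+\eta).
\]
The propagator of the equation with $v=0$ contracts $L^\infty$ and
$L^1(\varphi_i\psi_i\,dy_1)$. The weight is bounded above and below, so the propagator
is uniformly bounded on $L^2$. The drift has bounded derivatives, so by parabolic
regularity over unit intervals the propagator is uniformly bounded on $H^2$.

Let $\nu(y_2)=\|v(\cdot,y_2)\|_{H^2(\RR)}$, so that $\int(1+|y_2|)\nu\le C\cN$.
Gronwall's inequality gives the first of the bounds
\[
\|\eta(\cdot,y_2)\|_{H^2}\le Ce^{C\cN}\int_{-\infty}^{y_2}\nu,\qquad
\|\eta^*(\cdot,y_2)\|_{H^2}\le Ce^{C\cN}\int_{y_2}^\infty\nu,
\]
and the second is proved in the same way. Since $\sigma_i=\varphi_i\psi_i\eta\eta^*$,
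\[
\Big|\iint\sigma_i'ff^*\Big|\le\|\sigma_i''\|_{L^1}
\le Ce^{C\cN}\iint_{s<t}(t-s)\nu(s)\nu(t)\,ds\,dt\le C\cN^2e^{C\cN}.
\]

For the last integral in \eqref{id}, write
\[
\Theta_i-\cI(\Psi_if)=\int_{-\infty}^{y_1}\Psi_{c_i}^+f-\int_{y_1}^\infty\Psi_{c_i}^-f .
\]
We have $\phi_j/\Phi_i\to0$ at $+\infty$, because $\lambda_j<c_i$. We have
$\phi_j^*/\Psi^\pm_{c_i}\to0$ at $\pm\infty$, by Gaussian decay. The lists involved are
regular by Lemma \ref{L:wr}. So Lemma \ref{L:cheb}(2) applies with $F=\Phi_i$ and with
$F=\Psi_{c_i}^\pm$. It gives
\[
\big|f^*\big(\Theta_i-\cI(\Psi_if)\big)\big|\le|\Psi_i|,\qquad
\Big|f\int_{-\infty}^{y_1}\Phi_if^*\Big|\le|\Phi_i| .
\]
The last integral is thus at most
$\iint|v|(|\varphi_i\Psi_i|+|\psi_i\Phi_i|)\le C\cN e^{C\cN}$.

\medskip
\noindent{\it Step 4: the terms $\Xi_i$.}
We have
\[
\ell(\Phi_i)=\frac{\Wr(\phi_1,\dots,\phi_n,\Phi_i)(x)}{W_n}\Big/\frac{W_{n+1}}{W_n},
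\]
and $\Theta_i$ is the ratio $D_{n+1}/D_n$ formed with $\phi_{n+1}^*=\Psi_{c_i}^+$. Let
$\Xi_i^0$ be the value of $\Xi_i$ at $v=0$. Three applications of \eqref{wrlip} give
\[
|\log(\Xi_i/\Xi_i^0)|\le\tfrac32\|v'\|_{L^1}.
\]
Put $g_\varepsilon=g\,e^{\varepsilon/(\cdot-c_i)}$. By \eqref{var}, Lemma \ref{L:fay}
and \eqref{crum},
$-\Xi_i^0=\partial_\varepsilon\log|\varphi_{g_\varepsilon}(\lambda)|$ at
$\varepsilon=0$. This is $1/(\lambda-c_i)$ plus the difference of two averages of the
sums $\sum_{j\in J}1/(\kappa_j-c_i)$. So $|\Xi_i^0|\le C$, and
$|\Xi_i-\Xi_i^0|\le C\cN e^{C\cN}$.

Finally, subtract from \eqref{id} the same identity for $v=0$, whose right side
vanishes, and use \eqref{ratio}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let first $v\in C_c^\infty$. Put $\lambda=\kappa_1-3$, $\lambda'=\kappa_1-2$, and
\[
h=\log|\Phi(\lambda)|,\qquad \hat h=\log|\Phi(\lambda')|,\qquad q=\hat h_1-h_1,
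\]
where subscripts denote derivatives. By Lemma \ref{L:limit}, Proposition \ref{P:grad}
holds for $Q_v[e_x]$ and $Q_v[(\cdot-\lambda')e_x]$. Together with (b) and (d) of
Proposition \ref{P:disc}, this shows that
\[
\nabla h,\qquad\nabla\hat h,\qquad\log|q|,\qquad\partial_2\log|q|
\]
differ from their values for the soliton by at most $C\cN e^{C\cN}$. The soliton values
are bounded, by \eqref{crum}.

The Lax pair gives
\[
h_2=h_{11}+h_1^2+u,\qquad h_3=h_{12}+h_1h_2+\tfrac12uh_1-\tfrac14u_1+\tfrac34w,
\]
and the same equations hold for $\hat h$. Subtracting the two versions of the second
equation, we find
\[
u=\frac2q\big(\hat h_3-h_3-\hat h_1\hat h_2+h_1h_2\big)-2\partial_2\log|q| .
\]
This formula also holds for $u_s$. Hence $|u-u_s|\le C\cN e^{C\cN}$.

For general $v$, take $v^k\in C_c^\infty$ converging to $v$ in the norm $\cN$. By
Theorem \ref{T1}(2), the logarithms of the eigenfunctions converge uniformly on
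$x_3\ge0$, and the limits satisfy \eqref{main}. The functions $\nabla h^k$ and
$h^k_{11}=h_2^k-(h_1^k)^2-u^k$ are uniformly bounded, so $h_1^k$ also converges
uniformly. Thus $u^k\to u:=h_2-h_{11}-h_1^2$ weak-$*$ at each time, and $u$ obeys the
same bound. Since $h$ and $h_1$ are continuous up to $x_3=0$, $u$ is weak-$*$ continuous
in time and has the required initial value.

It remains to verify \eqref{KP}. Eliminating $u$ and $w$ from the Lax pair shows that
each $h^k$ solves the potential modified KP equation
\[
\mathcal E(h):=-4h_{13}+h_{1111}+3h_{22}+6h_2h_{11}-6h_1^2h_{11}=0 .
\]
Because $h_2h_{11}=\partial_1(h_1h_2)-\frac12\partial_2(h_1^2)$, the limit $h$ solves it
in distributions. For smooth $h$ and $u=h_2-h_{11}-h_1^2$, the Miura identity \cite{KD}
states that the left side of \eqref{KP} equals
\[
\partial_2\mathcal E-\partial_1^2\mathcal E-2\partial_1(h_1\mathcal E).
\]
Apply it to mollifications $h^\delta$ of the limit. Since $\nabla h$ and $h_{11}$ are
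bounded, $\mathcal E(h^\delta)\to0$ in $L^1_{\rm loc}$, the functions $h_1^\delta$ stay
bounded, and the corresponding potentials converge to $u$ in $L^2_{\rm loc}$. Hence $u$
solves \eqref{KP}. \qed

\begin{thebibliography}{99}
\bibitem{VA} J. Villarroel, M. J. Ablowitz, On the initial value problem for the KPII
equation with data that do not decay along a line, Nonlinearity 17 (2004).
\end{thebibliography}

\end{document}
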